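\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Elementary proofs of instability and stability for blind deconvolution and matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nuclear norm minimization is the standard convex method for blind deconvolution and matrix completion. Krahmer and St\"oger showed that it is badly conditioned for both problems under small adversarial noise, and that blind deconvolution is nevertheless stable at larger noise levels. Their proofs rest on an analysis of the descent cone of the nuclear norm. We give short proofs of all three theorems without such an analysis. Instability is verified by the triangle inequality and scalar tail bounds. Stability follows from a single dual vector, built from the phases of Gaussian variables, together with Hoeffding's inequality. We obtain an explicit range of noise levels for instability, and a stability estimate with fewer logarithmic factors and a better dependence on the coherence.
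\end{abstract}

\section{Introduction}

Blind deconvolution and matrix completion both ask for a low-rank matrix $X_0$ given few linear measurements
\[
y=\A(X_0)+e,\qquad \|e\|\le\tau .
\]
The noise $e$ is adversarial, so it may depend on $\A$ and $X_0$. The usual convex estimator solves
\begin{equation}\label{sdp}
\text{minimize } \|X\|_*\quad\text{subject to}\quad \|\A(X)-y\|\le\tau .
\end{equation}
The classical error bounds for this program \cite{ARR,CP} exceed $\tau$ by a factor of the order of the square root of the dimension. Krahmer and St\"oger \cite{KS} explained this factor. For small $\tau$, there are feasible matrices whose nuclear norm is at most that of $X_0$ and whose distance from $X_0$ is essentially as large as those bounds allow. For blind deconvolution, they also showed that the factor disappears, up to logarithms, once $\tau$ is not too small.

Their instability proofs describe the closure of the descent cone through subdifferentials and polarity. They then use Spectral Tetris frames and concentration on the Grassmannian for blind deconvolution, and the matrix Bernstein inequality for matrix completion. Their stability proof splits the cone in two and combines Mendelson's small ball method with a Gaussian width bound and weak $\ell_1$ estimates. The purpose of this paper is to show that much less is needed.

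\subsection{Organization of the paper and our contribution}

Section~\ref{sec:background} recalls the models and earlier work, and Section~\ref{sec:results} states the results. Theorems~\ref{thm:BD}, \ref{thm:MC} and \ref{thm:stab} imply Theorems 3.1, 3.5 and 3.7 of \cite{KS}, respectively.

Section~\ref{sec:instab} proves the two instability theorems. We keep the perturbation found in \cite{KS}. What is new is its verification: one application of the triangle inequality replaces the cone geometry, for both problems and every rank. Markov's inequality then replaces concentration on the Grassmannian, and averaging over rows replaces the matrix Bernstein inequality. This section is self-contained.

Section~\ref{sec:stab} proves stability by a different method from that of \cite{KS}. It quotes only Hoeffding's inequality and the volume bound for nets. Section~\ref{sec:outlook} lists some questions that we do not answer.

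\section{Background and related work}\label{sec:background}

\subsection{Blind deconvolution}

In the model of Ahmed, Recht, and Romberg \cite{ARR}, one observes the circular convolution of $Bh_0$ and $C\overline{m_0}$. Here $h_0\in\C^K$ and $m_0\in\C^N$ are unknown, $B\in\C^{L\times K}$ satisfies $B^*B=\Id$, and $C\in\C^{L\times N}$ is Gaussian. After applying the unitary Fourier matrix $F$, the data become measurements of $X_0=h_0m_0^*$ under
\begin{equation}\label{opBD}
\A(X)=\big(b_\ell^*Xc_\ell\big)_{\ell=1}^L .
\end{equation}
The $b_\ell^*$ are the rows of $FB$, and the $c_\ell\in\C^N$ are independent with i.i.d.\ $\mathcal{CN}(0,1)$ entries. Choosing $B$ is therefore the same as choosing vectors $b_\ell$ with $\sum_\ell b_\ell b_\ell^*=\Id$. The coherence parameters are
\[
\mu_{\max}^2=\frac LK\max_\ell\|b_\ell\|^2\ge1,\qquad
\mu_{h_0}^2=\frac{L}{\|h_0\|^2}\max_\ell|b_\ell^*h_0|^2\ge1 .
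\]
We write $\mathcal H_\mu$ for the set of nonzero $h_0$ with $\mu_{h_0}\le\mu$.

The closest work after \cite{KS} is by Kostin, Krahmer, and St\"oger \cite{KKS}. Using an exact dual certificate obtained from the golfing scheme, they bound the error by $\max\{\sqrt{\tau\|X_0\|_F},\tau\}$ up to logarithmic factors. Their bound covers all noise levels. However, it concerns one fixed $X_0$ and needs additional coherence assumptions, so it does not imply the uniform stability theorem of \cite{KS}.

\subsection{Matrix completion}

Let $(a_i,b_i)$, $i\in[m]$, be independent and uniform on $[n_1]\times[n_2]$. For $X\in\R^{n_1\times n_2}$ put
\begin{equation}\label{opMC}
\A(X)=\sqrt{\frac{n_1n_2}{m}}\,\big(X_{a_i,b_i}\big)_{i=1}^m .
\end{equation}
If $X_0=U\Sigma V^*$ has rank $r$, its coherence parameters are
\[
\mu^2(U)=\frac{n_1}{r}\max_a\|U^*e_a\|^2\ge1,\qquad
\mu^2(V)=\frac{n_2}{r}\max_b\|V^*e_b\|^2\ge1 .
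\]
For $n_1\ge n_2$ and sufficiently many samples, Cand\`es and Plan \cite{CP} bound the error of \eqref{sdp} by a multiple of $\sqrt{n_2}\,\tau$.

\subsection{Descent cone analysis}

The descent cone $\mathcal K_*(X_0)$ consists of all $Z$ such that $\|X_0+tZ\|_*\le\|X_0\|_*$ for some $t>0$. The minimum conic singular value
\[
\lambda_{\min}(\A,\mathcal K_*(X_0))=\inf_{Z\in\mathcal K_*(X_0)\setminus\{0\}}\frac{\|\A(Z)\|}{\|Z\|_F}
\]
controls the error of \eqref{sdp}, which is at most $2\tau/\lambda_{\min}$ \cite{CRPW}. The survey \cite{Fuchs} presents the results of \cite{KS} from this viewpoint, and we know of no other proof of the instability theorems. In our treatment, the upper bounds on $\lambda_{\min}$ are consequences of these theorems rather than steps in their proofs.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and denote the standard basis vectors by $e_k$. The symbol $\|\cdot\|$ is the Euclidean norm for vectors and the spectral norm for matrices. The Frobenius and nuclear norms are $\|\cdot\|_F$ and $\|\cdot\|_*$. Inner products are $\langle u,v\rangle=u^*v$ and $\langle X,Y\rangle_F=\operatorname{Tr}(X^*Y)$. We put $\sgn w=w/|w|$ for $w\ne0$ and $\sgn 0=1$. The letters $c,c_0,c_1,C_0,C_1,C_2$ denote positive absolute constants.

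\section{Our results}\label{sec:results}

\subsection{Instability of low-rank matrix recovery}

Both instability theorems produce a noise vector $e$ and a matrix $\tilde X$ such that, with $y=\A(X_0)+e$,
\begin{equation}\label{alt}
\|e\|\le\tau,\qquad \|\A(\tilde X)-y\|=\tau,\qquad \|\tilde X\|_*\le\|X_0\|_* .
\end{equation}
Thus $\tilde X$ is feasible for \eqref{sdp} and is preferred to $X_0$. As in \cite{KS}, it need not be a minimizer.

\subsubsection{Blind deconvolution}

\begin{theorem}\label{thm:BD}
Let $K,N\ge2$ and $2K\le L\le KN/36$. There is $B\in\C^{L\times K}$ with $B^*B=\Id$ and $\mu_{\max}=1$ such that the following holds for each nonzero $X_0=h_0m_0^*$, with probability at least $1-2\exp(-K/(3\mu_{h_0}^2))$. For every
\[
0\le\tau\le\tau_0:=\frac{18L}{KN}\|X_0\|_F
\]
there are $e$ and $\tilde X$ satisfying \eqref{alt} and
\[
\|\tilde X-X_0\|_F\ge\frac{\tau}{12}\sqrt{\frac{KN}{L}} .
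\]
\end{theorem}

This is \cite[Theorem 3.1]{KS}, with the constants and $\tau_0$ made explicit.

\subsubsection{Matrix completion}

\begin{theorem}\label{thm:MC}
Let $X_0=U\Sigma V^*\in\R^{n_1\times n_2}$ have rank $r\ge1$ and smallest nonzero singular value $\sigma_r$. Let $\A$ be given by \eqref{opMC} with $m\le n_1n_2/16$. With probability at least $1-2\exp(-m/(r\mu^2(U)\mu^2(V)))$, for every
\[
0\le\tau\le\tau_0:=\frac{8m\sigma_r}{\sqrt r\,n_1n_2}
\]
there are real $e$ and $\tilde X$ satisfying \eqref{alt} and
\[
\|\tilde X-X_0\|_F\ge\frac\tau8\sqrt{\frac{rn_1n_2}{m}} .
\]
\end{theorem}

This contains \cite[Theorem 3.5]{KS}, which assumes $C_1rn_1\mu^2(V)\log(2r)\le m\le n_1n_2/32$. We need no lower bound on $m$.

\begin{remark}
By \eqref{alt}, the matrix $Z=\tilde X-X_0$ lies in $\mathcal K_*(X_0)$ and satisfies $\|\A(Z)\|\le2\tau$. So on the events of the two theorems, $\lambda_{\min}$ is at most $24\sqrt{L/(KN)}$ and $16\sqrt{m/(rn_1n_2)}$, respectively. This recovers \cite[Propositions 3.3 and 3.6]{KS}.
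\end{remark}

\subsection{Stable recovery}

\begin{theorem}\label{thm:stab}
Let $\alpha>0$, $\mu\ge1$, $L\ge2$, and let $B\in\C^{L\times K}$ satisfy $B^*B=\Id$. Assume that
\[
L\ge C_1\frac{\mu^2}{\alpha^2}(K+N)\log L .
\]
With probability at least $1-2\exp(-L\alpha^{4/3}/(C_2\mu^{4/3}))$, the following holds simultaneously for all $h_0\in\mathcal H_\mu$, $m_0\ne0$, $\tau>0$ and $\|e\|\le\tau$. Every minimizer $\hat X$ of \eqref{sdp} for $X_0=h_0m_0^*$ satisfies
\[
\|\hat X-X_0\|_F\le\frac{3\mu^{1/6}}{\alpha^{2/3}}\max\{\tau,\alpha\|X_0\|_F\}.
\]
\end{theorem}

Theorem 3.7 of \cite{KS} has $\log^2L$ in the hypothesis, an additional $\log^{4/3}(eL)$ in the denominator of the exponent, and a multiple of $\mu^{2/3}\log^{2/3}L$ in place of $3\mu^{1/6}$. It therefore follows from Theorem~\ref{thm:stab}. (The condition $L\ge2$ is implicit there, since its bound vanishes for $L=1$.) We derive Theorem~\ref{thm:stab} from the following estimate.

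\begin{proposition}\label{prop:sqrt}
Let $0<\delta\le1$, $\mu\ge1$, $B^*B=\Id$, and
\begin{equation}\label{sample}
L\ge C_0\frac{\mu^2}{\delta^2}(K+N)\log\frac9\delta .
\end{equation}
With probability at least $1-2\exp(-cL\delta^2/\mu^2)$, the following holds simultaneously for all $X_0=h_0m_0^*$ with $h_0\in\mathcal H_\mu$ and $m_0\neq0$, all $\tau\ge0$, and all $\|e\|\le\tau$. Every $X$ that is feasible for \eqref{sdp} and has $\|X\|_*\le\|X_0\|_*$ satisfies
\[
\|X-X_0\|_F^2\le5\tau\|X_0\|_F+4\delta\|X_0\|_F^2 .
\]
\end{proposition}

Unlike the bound of \cite{KKS}, this one is uniform in $X_0$ and does not involve $\mu_{\max}$. On the other hand, it does not tend to zero with $\tau$.

\section{Proofs of instability}\label{sec:instab}

\subsection{A perturbation of small nuclear cost}

Consider first $X_0=h_0m_0^*$ with unit factors. Adding $t\,um_0^*$ for a unit vector $u$ changes only the left factor. If the phase of $u$ is chosen correctly, the nuclear norm grows by at most $t^2/2$. Suppose that replacing $m_0$ by $m_0-p$, with $\|p\|\le\varepsilon$, makes the added term invisible to $\A$. This costs at most $t\varepsilon$ more. For $t\le\varepsilon$, both costs are repaid by subtracting $2t\varepsilon X_0$. We have then moved a distance of order $t$, while the measurements have moved by order $t\varepsilon$.

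The next lemma carries this out for any rank. Its matrix $\tilde X$ is of the form used in \cite[Section 4]{KS}.

\begin{lemma}\label{lem:perturb}
Work over $\R$ or $\C$. Let $\A$ be linear, let $0<\varepsilon\le\frac12$, and let $X_0=U\Sigma V^*=\sum_{j=1}^r\sigma_ju_jv_j^*$ be a singular value decomposition with $\sigma_1\ge\dots\ge\sigma_r>0$. Assume that
\begin{itemize}
\item[(i)] $\|\A(UV^*)\|\le2\sqrt r$;
\item[(ii)] $\A(u(v_1-p)^*)=0$ for some vectors $u,p$ with $\|u\|=1$ and $\|p\|\le\varepsilon$.
\end{itemize}
Then for every $0\le\tau\le2\varepsilon^2\sigma_r/\sqrt r$ there are $e$ and $\tilde X$ satisfying \eqref{alt} and
\[
\|\tilde X-X_0\|_F\ge\frac{\sqrt r}{4\varepsilon}\,\tau .
\]
\end{lemma}

\begin{proof}
Multiply $u$ by a scalar of modulus one so that $u^*u_1$ is real and nonpositive. Put
\[
s=\frac{\tau}{\sqrt r},\qquad t=\frac{\tau\sqrt r}{2\varepsilon},\qquad
\tilde X=X_0-sUV^*+t\,u(v_1-p)^* .
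\]
Then $s\le\sigma_r/2$, $t\le\varepsilon\sigma_r$ and $rs=2t\varepsilon$. Write $\tilde X$ as a sum of rank-one terms:
\[
\tilde X=\big((\sigma_1-s)u_1+tu\big)v_1^*+\sum_{j=2}^r(\sigma_j-s)u_jv_j^*-t\,up^* .
\]
The first term has nuclear norm at most
\[
\sqrt{(\sigma_1-s)^2+t^2}\le\sigma_1-s+\frac{t^2}{2(\sigma_1-s)}\le\sigma_1-s+t\varepsilon .
\]
The triangle inequality now gives $\|\tilde X\|_*\le\|X_0\|_*-rs+2t\varepsilon=\|X_0\|_*$. Moreover,
\[
\|\tilde X-X_0\|_F\ge\real\,u^*(\tilde X-X_0)v_1=t(1-\real\,p^*v_1)-s\,u^*u_1\ge\frac t2 ,
\]
which is the claimed distance.

Finally, $\A(\tilde X-X_0)=-s\A(UV^*)$ by (ii). By (i), this vector equals $\gamma w$ with $\|w\|=1$ and $0\le\gamma\le2\tau$. Take $e=(\gamma-\tau)w$. Then $\|e\|\le\tau$ and $\A(\tilde X)-y=\tau w$.
\end{proof}

We will also use the following standard Chernoff bound.

\begin{lemma}\label{lem:tail}
Let $\xi_1,\dots,\xi_n\ge0$ be independent, and let $\nu=\sum_j\E\xi_j$. Suppose that each $\xi_j$ is either bounded by $M$ or exponentially distributed with mean at most $M$. Then
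$\Prob(\sum_j\xi_j>4\nu)\le\exp(-\nu/M)$.
\end{lemma}

\begin{proof}
In both cases $\E\xi_j^k\le k!\,M^{k-1}\E\xi_j$ for $k\ge1$. Summing the exponential series gives $\E\exp(\xi_j/(2M))\le1+\E\xi_j/M\le\exp(\E\xi_j/M)$. Apply Markov's inequality to $\exp(\sum_j\xi_j/(2M))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BD}}

As in \cite{KS}, we choose $B$ so that each row of the unknown matrix enters only a few measurements. If $K$ divides $L$, one can repeat each vector $\sqrt{K/L}\,e_k$ exactly $L/K$ times. In general, each group of repeated vectors passes its surplus weight to the next coordinate. This is the principle of Spectral Tetris, and the use of roots of unity in it goes back to \cite{CFHWZ}. For our purpose a closed formula suffices.

\begin{lemma}\label{lem:frame}
For $L\ge2K$ there are $b_1,\dots,b_L\in\C^K$ with $\sum_\ell b_\ell b_\ell^*=\Id$ and $\|b_\ell\|^2=K/L$ such that the sets $S_k=\{\ell:b_\ell^*e_k\ne0\}$, for even $k\in[K]$, are pairwise disjoint and have at most $3L/K$ elements.
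\end{lemma}

\begin{proof}
Let $\rho=L/K$ and $d_k=\lceil k\rho\rceil-k\rho\in[0,1)$, so that $d_0=d_K=0$. Split $[L]$ into consecutive intervals $I_1,\dots,I_K$ with right endpoints $\lceil k\rho\rceil$. Their sizes are $s_k=\rho+d_k-d_{k-1}>1$. For $\ell\in I_k$ define
\[
b_\ell=\frac1{\sqrt{\rho s_k}}\Big(\sqrt{\rho-d_{k-1}}\;e_k+\exp(2\pi\mathrm i\ell/s_k)\sqrt{d_k}\;e_{k+1}\Big),
\]
where the second term is absent for $k=K$. Then $\|b_\ell\|^2=1/\rho$. The roots of unity sum to zero over $I_k$, so
\[
\sum_{\ell\in I_k}b_\ell b_\ell^*=\Big(1-\frac{d_{k-1}}\rho\Big)e_ke_k^*+\frac{d_k}\rho\,e_{k+1}e_{k+1}^* .
\]
Summing over $k$ gives $\Id$. Finally, $S_k\subset I_{k-1}\cup I_k$, and this union has at most $2\rho+1\le3\rho$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BD}]
Choose $B$ so that the rows of $FB$ are the $b_\ell^*$ from Lemma~\ref{lem:frame}. We check the assumptions of Lemma~\ref{lem:perturb} with $r=1$, $u_1=h_0/\|h_0\|$, $v_1=m_0/\|m_0\|$ and $\varepsilon=3\sqrt{L/(KN)}\le\frac12$.

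The quantity $\|\A(u_1v_1^*)\|^2=\sum_\ell|b_\ell^*u_1|^2|v_1^*c_\ell|^2$ is a sum of independent exponential (or zero) variables. Their means add up to $1$ and are at most $\mu_{h_0}^2/L$. By Lemma~\ref{lem:tail}, (i) fails with probability at most $\exp(-L/\mu_{h_0}^2)$.

For even $k$, let $P_k$ be the orthogonal projection onto the span of $\{c_\ell:\ell\in S_k\}$, and put $p_k=P_kv_1$. Then $\A(e_k(v_1-p_k)^*)=0$, because $b_\ell^*e_k=0$ for $\ell\notin S_k$ and $(v_1-p_k)^*c_\ell=0$ for $\ell\in S_k$. By unitary invariance, $\E P_k$ is a multiple of the identity, and its trace is at most $|S_k|$. Hence
\[
\E\|p_k\|^2\le\frac{|S_k|}N\le\frac{\varepsilon^2}3 ,
\]
and Markov's inequality gives $\Prob(\|p_k\|>\varepsilon)\le\frac13$. The $p_k$ are independent because the $S_k$ are disjoint. So (ii) fails with probability at most $3^{-\lfloor K/2\rfloor}\le\exp(-K/3)$.

Each of the two failure probabilities is at most $\exp(-K/(3\mu_{h_0}^2))$, and Lemma~\ref{lem:perturb} gives the theorem.
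\end{proof}

\begin{remark}
On the same event, Lemma~\ref{lem:perturb} also applies with any larger $\varepsilon\le\frac12$. For $\tau_0\le\tau\le\|X_0\|_F/2$, the choice $\varepsilon^2=\tau/(2\|X_0\|_F)$ gives $\|\tilde X-X_0\|_F^2\ge\tau\|X_0\|_F/8$. So the order of the first term in Proposition~\ref{prop:sqrt} cannot be improved.
\end{remark}

\subsection{Proof of Theorem \ref{thm:MC}}

We apply Lemma~\ref{lem:perturb} with $\varepsilon=2\sqrt{m/(n_1n_2)}\le\frac12$.

The quantity $\|\A(UV^*)\|^2=\sum_i\frac{n_1n_2}m(UV^*)_{a_i,b_i}^2$ has mean $r$. By Cauchy--Schwarz, its independent summands are at most $r^2\mu^2(U)\mu^2(V)/m$. By Lemma~\ref{lem:tail}, (i) fails with probability at most $\exp(-m/(r\mu^2(U)\mu^2(V)))$.

For $a\in[n_1]$, let $p_a$ agree with $v_1$ at the positions sampled in row $a$ and vanish elsewhere. Then $\A(e_a(v_1-p_a)^*)=0$ and
\[
\sum_{a=1}^{n_1}\|p_a\|^2\le\sum_{i=1}^m(v_1)_{b_i}^2 .
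\]
The right-hand side has mean $m/n_2$, and its independent summands are at most $r\mu^2(V)/n_2$. By Lemma~\ref{lem:tail}, it is at most $4m/n_2=n_1\varepsilon^2$, except with probability $\exp(-m/(r\mu^2(V)))$ or less. In that case some row has $\|p_a\|\le\varepsilon$, which is (ii). A union bound completes the proof. \qed

\section{Stability of blind deconvolution}\label{sec:stab}

\subsection{Outline of the proof and main ideas}

For a rank-one matrix $X_0$ of norm one, the squared error $\|Z\|_F^2$ is at most $2|\langle X_0,Z\rangle_F|$. This observation is \cite[Lemma 5.7]{KS}, and we reprove it in \eqref{curv}. It leaves just one linear functional of $Z$ to be bounded. Since $\|\A(Z)\|\le2\tau$ and $\|Z\|_*\le2$, it suffices to find a vector $z$ of bounded length with $\A^*z$ close to $X_0$ in spectral norm. Arguments of this type are familiar from source conditions in regularization theory \cite{BO}. No condition on a tangent space is required, so there is no need for the golfing scheme.

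The obvious candidate $z=\A(X_0)$ makes $\A^*z$ quadratic in the $c_\ell$, and the resulting tails are too heavy for the union bound we need. We therefore keep only the phase of each Gaussian factor in $\A(X_0)$. This preserves the mean up to a constant and makes the tails subgaussian. Back-projecting signs or phases is a known device in one-bit and phase-only compressed sensing \cite{PV,FDVJ}. Here it serves only to construct $z$.

\subsection{A dual vector built from phases}

We use two textbook facts.
\begin{itemize}
\item \emph{Hoeffding's inequality} \cite[Theorem 2.6.2 and Lemma 2.6.8]{V}. Let $\zeta_\ell$ be independent real random variables with $|\zeta_\ell|\le a_\ell|g_\ell|$, where the $a_\ell\ge0$ are constants and $g_\ell\sim\mathcal{CN}(0,1)$. Then for $t>0$,
\[
\Prob\Big(\sum_\ell(\zeta_\ell-\E\zeta_\ell)>t\Big)\le2\exp\Big(-c_0t^2\Big/\sum_\ell a_\ell^2\Big).
\]
\item \emph{The volume bound} \cite[Section 4.2]{V}. Every subset of the unit sphere of $\C^n$ contains an $\eta$-net of itself with at most $(1+2/\eta)^{2n}$ points.
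\end{itemize}

\begin{lemma}\label{lem:dual}
Under the assumptions of Proposition~\ref{prop:sqrt}, the following holds with probability at least $1-2\exp(-cL\delta^2/\mu^2)$. For all unit vectors $h_0\in\mathcal H_\mu$ and $m_0\in\C^N$ there is $z\in\C^L$ with
\[
\|z\|=\frac2{\sqrt\pi},\qquad\|\A^*z-h_0m_0^*\|\le\delta .
\]
\end{lemma}

\begin{proof}
Let $\kappa=\sqrt\pi/2$, which is $\E|g|$ for $g\sim\mathcal{CN}(0,1)$. For fixed unit vectors $h\in\mathcal H_\mu$ and $m\in\C^N$, define $z=z(h,m)$ by
\[
z_\ell=\kappa^{-1}(b_\ell^*h)\,\sgn(m^*c_\ell).
\]
Then $\|z\|=\kappa^{-1}$. The component of $c_\ell$ orthogonal to $m$ is centered and independent of $m^*c_\ell$, so $\E[\sgn(m^*c_\ell)\,c_\ell^*]=\kappa m^*$. Since $\A^*z=\sum_\ell z_\ell b_\ell c_\ell^*$, it follows that
\[
\E\,\A^*z=\sum_\ell b_\ell b_\ell^*hm^*=hm^* .
\]
For fixed unit vectors $u\in\C^K$ and $v\in\C^N$, the number $\real\,u^*(\A^*z)v$ is the sum of the independent variables $\zeta_\ell=\real(z_\ell\,u^*b_\ell\,c_\ell^*v)$. These satisfy
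\[
|\zeta_\ell|\le\frac{\mu\,|u^*b_\ell|}{\kappa\sqrt L}\,|c_\ell^*v| ,\qquad\text{and}\qquad\sum_\ell|u^*b_\ell|^2=1 .
\]
By Hoeffding's inequality,
\begin{equation}\label{point}
\real\,u^*(\A^*z-hm^*)v\le\delta/4
\end{equation}
fails with probability at most $2\exp(-c_1L\delta^2/\mu^2)$.

Now let $h$ range over a $\delta/4$-net of the unit vectors in $\mathcal H_\mu$, and let $m,u,v$ range over $\delta/4$-nets of their unit spheres. There are at most $(9/\delta)^{4(K+N)}$ quadruples. By \eqref{sample} with $C_0=8/c_1$, inequality \eqref{point} holds for all of them with the claimed probability, where $c=c_1/2$.

On this event, take a pair $(h,m)$ from the nets and put $Y=\A^*z(h,m)-hm^*$. Replacing the leading singular vectors of $Y$ by net points within distance $\frac14$ gives $\|Y\|\le\delta/4+\|Y\|/2$. Thus $\|Y\|\le\delta/2$. Given $h_0$ and $m_0$, choose the nearest net points $h$ and $m$. Then $\|hm^*-h_0m_0^*\|\le\delta/2$, so $z(h,m)$ has the required properties.
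\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}

Both statements are invariant under a common rescaling of $X_0$, $e$ and $\tau$. We may therefore assume that $\|h_0\|=\|m_0\|=1$.

\begin{proof}[Proof of Proposition \ref{prop:sqrt}]
Put $Z=X-X_0$, so that $\|\A(Z)\|\le2\tau$ and $\|Z\|_*\le2$. Since $\|X\|_F\le\|X\|_*\le1=\|X_0\|_F$, we have
\begin{equation}\label{curv}
\|Z\|_F^2=\|X\|_F^2-1-2\real\langle X_0,Z\rangle_F\le2|\langle X_0,Z\rangle_F| .
\end{equation}
With $z$ from Lemma~\ref{lem:dual},
\[
|\langle X_0,Z\rangle_F|\le|\langle z,\A(Z)\rangle|+\|X_0-\A^*z\|\,\|Z\|_*\le\frac{4\tau}{\sqrt\pi}+2\delta .
\]
As $8/\sqrt\pi<5$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Since $X_0$ is feasible, $\|\hat X\|_*\le1$. Put
\[
\delta=\mu^{1/3}\alpha^{2/3},\qquad R=\mu^{1/6}\alpha^{-2/3}\max\{\tau,\alpha\},
\]
so that $R^2\ge\delta$. We must show that $\|\hat X-X_0\|_F\le3R$. If $\delta>1$, this follows from $\|\hat X-X_0\|_F\le2$.

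If $\delta\le1$, then $\alpha\le\delta\le1$, and hence $R^2\ge\alpha^{-1/3}\tau\ge\tau$. For $C_1\ge1$ the hypothesis gives $\alpha^{-2}\le L$, so $\log(9/\delta)\le\log(9\sqrt L)\le4\log L$. Thus \eqref{sample} holds if also $C_1\ge4C_0$. Proposition~\ref{prop:sqrt} now yields
\[
\|\hat X-X_0\|_F^2\le5\tau+4\delta\le9R^2 .
\]
The probability is as claimed, because $\delta^2/\mu^2=(\alpha/\mu)^{4/3}$.
\end{proof}

\section{Outlook}\label{sec:outlook}

The arguments above leave three questions from \cite{KS} unanswered.
\begin{itemize}
\item \textbf{The actual minimizer.} Lemma~\ref{lem:perturb} produces a feasible and preferred matrix. It does not show that a minimizer of \eqref{sdp} can be equally far from $X_0$.
\item \textbf{Other subspaces.} The proof of Theorem~\ref{thm:BD} uses vectors that are exactly orthogonal to most of the $b_\ell$. It does not cover the case where $FB$ is a low-frequency Fourier matrix.
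\item \textbf{Stability at higher rank.} Inequality \eqref{curv} relies on $\|X_0\|_*=\|X_0\|_F$. A substitute is needed for blind demixing and for matrix completion at rank $r>1$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ARR} A.~Ahmed, B.~Recht, and J.~Romberg. Blind deconvolution using convex programming. \emph{IEEE Trans. Inform. Theory} 60 (2014). arXiv:1211.5608.

\bibitem{BO} M.~Burger and S.~Osher. Convergence rates of convex variational regularization. \emph{Inverse Problems} 20 (2004).

\bibitem{CP} E.~J.~Cand\`es and Y.~Plan. Matrix completion with noise. \emph{Proc. IEEE} 98 (2010).

\bibitem{CFHWZ} P.~G.~Casazza, M.~Fickus, A.~Heinecke, Y.~Wang, and Z.~Zhou. Spectral Tetris fusion frame constructions. arXiv:1108.4061.

\bibitem{CRPW} V.~Chandrasekaran, B.~Recht, P.~A.~Parrilo, and A.~S.~Willsky. The convex geometry of linear inverse problems. \emph{Found. Comput. Math.} 12 (2012).

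\bibitem{FDVJ} T.~Feuillen, M.~E.~Davies, L.~Vandendorpe, and L.~Jacques. $(\ell_1,\ell_2)$-RIP and projected back-projection reconstruction for phase-only measurements. arXiv:1912.02880.

\bibitem{Fuchs} T.~Fuchs, D.~Gross, P.~Jung, F.~Krahmer, R.~Kueng, and D.~St\"oger. Proof methods for robust low-rank matrix recovery. arXiv:2106.04382.

\bibitem{KKS} J.~Kostin, F.~Krahmer, and D.~St\"oger. How robust is randomized blind deconvolution via nuclear norm minimization against adversarial noise? arXiv:2303.10030.

\bibitem{KS} F.~Krahmer and D.~St\"oger. On the convex geometry of blind deconvolution and matrix completion. \emph{Comm. Pure Appl. Math.} 74 (2021). Statement numbers refer to arXiv:1902.11156.

\bibitem{PV} Y.~Plan and R.~Vershynin. Robust 1-bit compressed sensing and sparse logistic regression: a convex programming approach. \emph{IEEE Trans. Inform. Theory} 59 (2013).

\bibitem{V} R.~Vershynin. \emph{High-Dimensional Probability}, first edition. Cambridge University Press, 2018.

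\end{thebibliography}
\end{document}
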